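\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\begin{document}
\title{Semistrong sandwich groups and left $3$-Engel involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $a$ be an involution in an arbitrary group $G$ and suppose that $(au)^{4}=1$ for every involution $u$. We prove that $\langle a\rangle^{G}$ is a locally finite $2$-group. Thus a left $3$-Engel involution lies in the locally nilpotent radical unless it inverts an element of order $8$. This follows from a local nilpotence theorem for commutator closed sets of involutions, in which class $3$ is required only of those triples that contain a commuting pair. The theorem extends the result of Hadjievangelou and Traustason on strong sandwich groups generated by involutions, the result of Tracey and Traustason on groups without elements of order $8$, and the solution of Problem 18.58 of the Kourovka Notebook.
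\end{abstract}

\section{Introduction}
\subsection{Some background}

An element $a$ of a group $G$ is left $3$-Engel if $[x,a,a,a]=1$ for all $x\in G$. It is a well known open question whether such an element must belong to the Hirsch-Plotkin radical $HP(G)$, the largest locally nilpotent normal subgroup of $G$. Jabara and Traustason \cite{JT} proved this for elements of odd order, and for elements of finite order the question reduces to involutions \cite{TT}. An involution $a$ is left $3$-Engel exactly when
$$(au)^{4}=1\quad\mbox{for every conjugate }u\mbox{ of }a.$$
So one is asking for a Baer-Suzuki theorem without any finiteness assumption. A positive answer would include Sanov's theorem \cite{San} that groups of exponent $4$ are locally finite.

The following results for involutions are the closest to ours.

(a) Tracey and Traustason \cite{TT} showed that $a\in HP(G)$ if $\langle a\rangle^{G}$ has no element of order $8$. See also Mamontov's Baer-Suzuki theorem for groups of $2$-exponent $4$ \cite{Mam}.

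(b) If $(uv)^{4}=1$ for all pairs of involutions $u,v$ of a group, then the involutions generate a locally finite $2$-group. This was Lytkina's Problem 18.58 in \cite{Kou}, and it was solved in \cite{JGT}.

(c) Hadjievangelou and Traustason \cite{HT} showed that $a\in HP(G)$ if any three conjugates of $a$ generate a nilpotent group of class at most $3$.

The last result holds for elements of any order. It is a group version of the theorem of Kostrikin and Zel'manov on sandwich Lie algebras \cite{KZ}, and we use it in the following form.

{\bf Theorem A} \cite[Theorem 1.2]{HT}. {\it Let $a\in G$. Suppose that $\langle a,a^{g}\rangle$ is nilpotent of class at most $2$ and $\langle a,a^{f},a^{g}\rangle$ is nilpotent of class at most $3$ for all $f,g\in G$. Then $\langle a\rangle^{G}$ is locally nilpotent.}

The only other result that we quote in the proofs is Baer's theorem \cite{Baer}: in a group with the maximal condition on subgroups, every left Engel element lies in the Fitting subgroup.

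\subsection{Semistrong sandwich sets and the main results}

Sandwich groups were introduced in \cite{Tra}. We work with sandwich sets of involutions that are closed under commutation.

{\bf Definition}. A subset $D$ of a group is a {\it closed sandwich set} if $1\in D$ and
$$a^{2}=1,\quad a^{b}\in D,\quad [a,b]\in D\qquad\mbox{for all }a,b\in D.$$
It is {\it semistrong} if moreover $(abc)^{4}=1$ whenever $a,b,c\in D$ and $ab=ba$.

{\bf Remark}. Any two elements of $D$ generate a group of class at most $2$. If $ab=ba$, then $(abc)^{4}$ is conjugate to $[[c,a],[c,b]]$, and when this is trivial $\langle a,b,c\rangle$ is a quotient of $C_{2}\wr (C_{2}\times C_{2})$. So $D$ is semistrong if and only if $\langle a,b,c\rangle$ has class at most $3$ whenever two of $a,b,c\in D$ commute. In a strong sandwich set \cite{HT} this is required of all triples. By Section 2 of \cite{HT}, a strong sandwich set of involutions is contained in a closed one that is still strong, and hence semistrong.

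The main theorems are the following.

\begin{theo}\label{T1}
Every group generated by a semistrong sandwich set is a locally finite $2$-group.
\end{theo}

\begin{theo}\label{T2}
Let $a$ be an involution in a group $G$ and suppose that $(au)^{4}=1$ for every involution $u\in\langle a\rangle^{G}$. Then $\langle a\rangle^{G}$ is a locally finite $2$-group.
\end{theo}

Theorem \ref{T1} extends (c). Theorem \ref{T2} extends (b), as the hypothesis is now imposed on one involution only. If $a$ and $u$ are involutions, then $a$ inverts $au$ and $(au)^{2}=aa^{u}$. We therefore also get the following extension of (a).

\begin{coro}
Let $a$ be an involution in a group $G$ such that $\langle a,a^{g}\rangle$ is a $2$-group for all $g\in G$. If $a$ inverts no element of order $8$, then $a\in HP(G)$. In particular, in a group with no dihedral subgroup of order $16$ every left $3$-Engel involution is in the Hirsch-Plotkin radical.
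\end{coro}

{\bf Remarks}. (1) The hypothesis of Theorem \ref{T2} does not force three conjugates of $a$ to generate a group of class $3$. It holds for all involutions in a group of exponent $4$, and three such involutions can generate a group of class $4$ (see \cite{Hall}).

(2) Nor is there a bound on the exponent of a group generated by such involutions. The elementary matrices of the unitriangular group $UT_{n}(2)$ have abelian normal closures, so they satisfy the hypothesis, and they generate $UT_{n}(2)$. Thus the reduction to Sanov's theorem that is used for (a) is not available.

(3) We do not settle the general question on left $3$-Engel involutions. It asks whether it is enough in Theorem \ref{T2} to let $u$ run through the conjugates of $a$.

Our proof follows Kostrikin's strategy for Lie algebras: we pass to a quotient with trivial radical and look for a sandwich there. The difficulty is that elements can commute in the quotient without having commuting preimages, so that we cannot assume the quotient to be semistrong. Sections 2 and 3 therefore deal with arbitrary closed sandwich sets. The semistrong condition is used in Section 4, for elements that already commute in the original group.

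\section{Commutators in closed sandwich sets}

We write $[x,y]=x^{-1}y^{-1}xy$ and use left normed commutators. If $x^{2}=y^{2}=1$, then $(xy)^{4}=1$ holds if and only if $x$ commutes with $x^{y}$. In that case $[x,y]=[y,x]=xx^{y}$ has square $1$ and commutes with $x$ and $y$. We use this without comment.

\begin{lemm}\label{four}
Let $u,v,c$ be elements of square $1$ with $uv=vu$ and $(cu)^{4}=(cv)^{4}=(cuv)^{4}=1$. Then $t=cc^{u}c^{v}c^{uv}$ commutes with $u,v$ and $c$, and
$$t=[c,u,v]=[c,v,u]=[u^{c},v]=[u,v^{c}].$$
\end{lemm}
{\bf Proof}\ \ The four conjugates of $c$ commute pairwise. So $t^{2}=1$, $t$ commutes with $u,v,c$, and $[c,u,v]=[cc^{u},v]=t$. Also $[c,u,v]=[u^{c}u,v]=[u^{c},v]^{u}$. The rest follows by symmetry. $\Box$

We first explain why Theorem \ref{T2} follows from Theorem \ref{T1}.

\begin{prop}\label{closure}
In any group, the set $D$ of all elements $a$ of square $1$ such that $(au)^{4}=1$ for all $u$ of square $1$ is a semistrong sandwich set.
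\end{prop}
{\bf Proof}\ \ Only closure under commutators needs proof. Let $a,b\in D$ and $u^{2}=1$, and put $r=ab$ and $p=[u,a]=uu^{a}$. By Lemma \ref{four}, applied to the commuting pair $u,p$ and the element $b$, the element $t=[b,u,p]=[u^{b},u^{a}]$ has square $1$ and commutes with $u$ and $b$. By symmetry it commutes with $a$. Hence $[u,u^{r}]=[u,u^{r^{-1}}]=t$.

Each $ar^{i}$ is conjugate to $a$ or $b$, so $u$ commutes with $u^{ar^{i}}$. Thus $p$ centralises $u$, while $p^{r}$ and $p^{r^{-1}}$ both conjugate $u$ to $ut$. Since
$$1=(a^{u}b)^{4}=(pr)^{4}=p\,p^{r^{-1}}p^{r^{2}}p^{r},$$
it follows that $p^{r^{2}}$, and therefore $u^{r^{2}}$, commutes with $u$. As $r^{2}=[a,b]$, we have $[a,b]\in D$. $\Box$

For the rest of this section and the next, $G=\langle D\rangle$ where $D$ is a closed sandwich set.

{\bf Notation}. Let $D^{*}$ be the set of $u\in G$ with $u^{2}=1$ and $(ud)^{4}=1$ for all $d\in D$. It is a normal subset containing $D$. For $a,b\in D$ we write $a\sim b$ if $ab\in D^{*}$. This implies that $a$ and $b$ commute, and $D$ is semistrong when the converse holds. For $a\in D$ and $b,c\in D^{*}$ put
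$$X_{a}=\{[a,d]:d\in D\},\qquad Q_{a}=\langle X_{a}\rangle,$$
$$\tau(a;b,c)=[[a,b],[a,c]]=[a^{b},a^{c}].$$

The set $X_{a}$ is a normal subset of $C_{G}(a)$. If $p\in X_{a}$, then $ap\in D$ and so $a\sim p$. Lemma \ref{four} gives
\begin{equation}\label{swap}
[c,a,b]=[c,b,a]=[a^{c},b]\qquad\mbox{whenever }a\sim b\mbox{ and }c\in D,
\end{equation}
and this element commutes with $a,b,c$. In particular $[p,s]\in X_{a}$ when $p\in X_{a}$ and $s\sim a$, and so $X_{a}$ is closed under commutators. Applying Lemma \ref{four} to the pair $a,[a,b]$, we also see that
\begin{equation}\label{cent}
\tau(a;e,b)\mbox{ commutes with }a\mbox{ and }e\qquad\mbox{for }a,b\in D,\ e\in D^{*}.
\end{equation}
The next lemma is close to the calculations in Section 2 of \cite{TT}.

\begin{lemm}\label{jac}
Let $a,b,c\in D$ and put $\tau_{a}=\tau(a;b,c)$, $\tau_{b}=\tau(b;c,a)$, $\tau_{c}=\tau(c;a,b)$. These elements are central in $H=\langle a,b,c\rangle$, and
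$$[a,b,c,a]=\tau_{a},\qquad [a,b,c]=[a,c,b][b,c,a]\tau_{a}\tau_{b}\tau_{c},$$
where the factors commute. If $\tau_{a}=\tau_{b}=\tau_{c}=1$, then $H$ has class at most $3$.
\end{lemm}
{\bf Proof}\ \ Centrality follows from (\ref{cent}). Put $z=[a,b]$. By (\ref{swap}) we have $[z,c,a]=[c,a,z]=\tau_{a}$, and similarly $[z,c,b]=\tau_{b}$, while $[z,c,c]=1$. By symmetry all commutators of weight $3$ in $a,b,c$ lie in $Z_{2}(H)$. Hence they centralise $H'$, and they are central if $\tau_{a}=\tau_{b}=\tau_{c}=1$. With $p=[a,c]$ and $q=[b,c]$ we now have
$$z^{c}=[ap,bq]=([a,q]z^{q})^{p}[p,q][p,b]^{q}=[a,q]\,z\,\tau_{b}\tau_{a}\tau_{c}\,[p,b],$$
which gives the second formula. $\Box$

Although the elements of $D$ need not behave like sandwiches in $G$, they do so inside each $Q_{a}$.

\begin{lemm}\label{sand}
Let $a\in D$ and let $g$ commute with $a$. Suppose that $g$, $ag$ and all $[g,c]$ with $c\in D$ lie in $D^{*}$. (This holds if $g\in D$ and $g\sim a$.) Then for $p,q\in X_{a}$ the element $[p,g]$ commutes with $[q,g]$ and with $[p,q]$.
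\end{lemm}
{\bf Proof}\ \ Let $p=[a,c]$ and $q=[a,d]$. By Lemma \ref{four}, $t=[p,g]$ is equal to $[a,g^{c}]$ and commutes with $g$ and $p$. Each of the elements
$$e=g^{c},\quad gg^{c},\quad a^{c}g^{c}$$
lies in $D^{*}$ and satisfies $[a,e]=t$. So $[t,q]=\tau(a;e,d)$ commutes with all three and with $a$, by (\ref{cent}). It therefore commutes with $g$ and with $p=aa^{c}$. The same is then true of $t^{q}$. Hence $t$ commutes with $g^{q}$ and $p^{q}$, and the result follows. $\Box$

By the last two lemmas, if $p,q\in X_{a}$ and $s\sim a$ (for example, if $s\in X_{a}$), then
\begin{equation}\label{J}
\langle p,q,s\rangle\mbox{ has class at most }3\quad\mbox{and}\quad [p,q,s]=[p,s,q][q,s,p].
\end{equation}

\section{Orthogonal elements}

{\bf Definition}. For $u,v\in D$ we write $u\perp v$ if $u$ commutes with $v^{d}$ for all $d\in D$. Equivalently, $u$ centralises $v$ and $Q_{v}$.

This relation is symmetric and invariant under conjugation. It provides our source of elements to which Theorem A applies.

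\begin{prop}\label{key}
Let $a,b\in D$ and $z=[a,b]$. If $z\perp a$ and $z\perp b$, then $Q_{z}$ is abelian.
\end{prop}
{\bf Proof}\ \ Let $u,w\in D$ and $g=[z,u,w]$. By Lemma \ref{jac} we have $[g,z]=[[z,u],[z,w]]$, so we must show that $g$ commutes with $z$.

\underline{Step 1}. For $s\in\{a,b\}$ the element $y=[g,s]$ is in $Q_{z}$.

Put $e=[u,w]$. By Lemma \ref{jac}, the elements $g$ and $[z,w,u]$ differ by the factor
$$[z,e]\,\tau(z;u,w)\,\tau(u;z,w)\,\tau(w;z,u).$$
Here $\tau(u;z,w)=zz^{u}z^{e}z^{ue}$ with $u,e,ue\in D$, and similarly for $\tau(w;z,u)$. So the factor commutes with $s$. As $g=zz^{u}z^{w}z^{uw}$, we get $y=[z^{uw},s]=[z^{wu},s]$. Thus
$$y^{w}=[z^{u},s^{w}],\qquad y^{u}=[z^{w},s^{u}],\qquad y^{wu}=[z,s^{wu}].$$
All three lie in $Q_{z}$. For the first two this is because $s^{w}$ and $s^{u}$ centralise $z$ and hence normalise $Q_{z}$.

Now $zs\in D$. Using $z^{u}\perp s^{u}$ and $z^{w}\perp s^{w}$, we expand
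\begin{align*}
\tau(zs;u,w)&=[z^{u},s^{w}z^{w}]\,[s^{u},s^{w}z^{w}]\\
&=[z^{u},z^{w}][z^{u},s^{w}]\,[s^{u},z^{w}][s^{u},s^{w}]\\
&=\tau(z;u,w)\,y^{w}y^{u}\,\tau(s;u,w).
\end{align*}
By (\ref{cent}) it follows that $y^{w}y^{u}$ commutes with $u$. Hence $y^{wu}y=y^{w}y^{u}$, and $y\in Q_{z}$.

\underline{Step 2}. $[g,z]=1$.

By Step 1, $[g,a]$ and $[g,b]$ commute with $a$ and $b$. So $[g,a,b]$, $[g,b,a]$, $\tau(a;b,g)$, $\tau(b;a,g)$ and $\tau(g;a,b)=[g,a,b,g]$ are all trivial. Lemma \ref{jac} now gives $[z,g]=1$. $\Box$

\begin{lemm}\label{rad}
Suppose that $HP(G)=1$ and let $a,b\in D$.

(1) If $Q_{a}$ is abelian, then $a=1$.

(2) If $[a,b]\perp a$ and $[a,b]\perp b$, then $[a,b]=1$.

(3) If $p,q\in X_{a}$ and $[p,q]\in Z(Q_{a})$, then $[p,q]=1$.
\end{lemm}
{\bf Proof}\ \ If $Q_{a}$ is abelian, then any three conjugates of $a$ generate a group of class at most $3$ by Lemma \ref{jac}. So (1) follows from Theorem A, and (2) follows from (1) and Proposition \ref{key}.

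For (3), let $p=[a,c]$, $q=[a,d]$ and $t=[p,q]$. Then $t\perp a$. As $c$ and $d$ commute with $t$, we also have $t\perp a^{c}$ and $t\perp a^{d}$. Hence $t\perp p$ and $t\perp q$, and (2) applies. $\Box$

The next proposition will be our means of proving orthogonality.

\begin{prop}\label{orth}
Suppose that $HP(G)=1$. Let $a,b,ab,c,v\in D$, where $v\sim a$, $v\sim b$, $v\sim ab$ and $v\sim c$. If $v$ commutes with $[d,a,b]$ for all $d\in D$, then $v\perp [c,a,b]$.
\end{prop}
{\bf Proof}\ \ Put $a'=a^{c}$, $b'=b^{c}$ and $t=[c,a,b]=[a,b']=[a',b]$. Let $Y$ be the set of conjugates of $a,b,ab,c$ under $\langle a,b,c\rangle$. This group centralises $v$, so $v\sim e$ for all $e\in Y$. We must show that $t$ commutes with every $w\in X_{v}$.

\underline{Step 1}. For $w\in X_{v}$ we have $[a^{w},b]=[a'^{w},b']=1$, and $[e^{w},e^{f}]=1$ for all $e,f\in Y$.

Let $w=[d,v]$. If $e,e_{1}\in Y$ and $e\sim e_{1}$, then (\ref{swap}) gives
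$$[e^{w},e_{1}]=[d,v,e,e_{1}]=[d,e,e_{1},v].$$
By hypothesis this is trivial for the pair $a,b$, and by conjugation for the pair $a',b'$. If $e_{1}=e^{f}$, then $[d,e,e_{1}]=\tau(e;f,d)=\tau(e;fv,d)$. By (\ref{cent}) this element commutes with both $f$ and $fv$, and so with $v$.

\underline{Step 2}. For $w\in X_{v}$ we have $[t,w]=\tau(w;a,b')$.

By Step 1, each of the elements $a,b,b',a'$, after conjugation by $w$, commutes with its two neighbours in this cyclic order. Also $(ab)^{w}$ commutes with $a'b'$. Finally $(aa')^{w}=(c^{a}c)^{w}$ commutes with $bb'=c^{b}c$. Put $k=[a^{w},b']$. Expanding the last two relations gives
\begin{align*}
1&=[a^{w},a'b']^{b^{w}}[b^{w},b'a']=k\,[b^{w},a'],\\
1&=[a^{w},bb']^{a'^{w}}[a'^{w},b'b]=k\,[a'^{w},b].
\end{align*}
Hence $k=[a'^{w},b]=[a',b^{w}]^{w}=k^{w}=[a,b'^{w}]$. Moreover $t=[a',b]$ commutes with $a^{w}$ and $b'^{w}$. So $\tau(a;b',w)=\tau(b';a,w)=1$ and $[w,a,b']=tk=[w,b',a]$. The claim now follows from Lemma \ref{jac}.

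For $w\in X_{v}$ and $s\in\{a,b'\}$ we write $w_{s}=[w,s]$, which is again in $X_{v}$. Step 2 says that $[t,w]=[w_{a},w_{b'}]$.

\underline{Step 3}. The element $t$ commutes with $[w,y]$ for all $w,y\in X_{v}$.

Let $r,s\in\{a,b'\}$. By (\ref{J}) we have $[w,y,s]=[w_{s},y][y_{s},w]$, and $[w_{s},y]$ commutes with $w$. By Lemma \ref{sand} it also commutes with $y_{r}$ and with $[w_{r},y]$. The same holds with $w$ and $y$ interchanged. So the factors of $[w,y,a]$ commute with those of $[w,y,b']$. Now apply Step 2 to $[w,y]$.

\underline{Step 4}. $[t,w]=1$ for $w\in X_{v}$.

Let $y\in X_{v}$. By Lemma \ref{sand} we have $[w,s^{y}]=[w,sy_{s}]=[w,y_{s}]w_{s}$ for $s\in\{a,b'\}$. By the same lemma, $[w,y_{a}]$ and $[w,y_{b'}]$ commute with each other and with $w_{a}$ and $w_{b'}$. Thus $\tau(w;a^{y},b'^{y})=\tau(w;a,b')$. Conjugating by $y$ and using Steps 2 and 3, we get
$$[t,w]^{y}=\tau(w^{y};a,b')=[t,w^{y}]=[t,[w,y]w]=[t,w].$$
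So $[t,w]=[w_{a},w_{b'}]$ is central in $Q_{v}$. It is trivial by Lemma \ref{rad}(3). $\Box$

\section{Local finiteness of semistrong sandwich groups}

In this section $\Gamma=\langle\Delta\rangle$, where $\Delta$ is a semistrong sandwich set, and $G=\Gamma/R$ is a quotient with $HP(G)=1$. The image $D$ of $\Delta$ is a closed sandwich set. Our aim is to show that $G=1$. Section 2 applies in both groups, and we shall repeatedly use the following fact.

\begin{center}
{\it If $u,v\in D$ have commuting preimages in $\Delta$, then $u\sim v$.}
\end{center}

We start with a calculation in $\Gamma$. Let $a\in\Delta$ and $X=X_{a}$, and let $s,s'$ be commuting elements of $X$. For $p\in X$ put $\sigma(p)=[p,s,s']=[p,s',s]$, and let
$$S=\{[p,s]:p\in X\},\qquad S'=\{[p,s']:p\in X\},\qquad I=\sigma(X).$$
By Lemma \ref{sand} the elements of $S$ commute pairwise, and so do those of $S'$. As $I\subseteq S\cap S'$, the set $I$ centralises $S\cup S'$. By (\ref{J}) we have
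\begin{equation}\label{fix}
[x,p]\mbox{ commutes with }s\qquad\mbox{for }x\in S,\ p\in X,
\end{equation}
and likewise for $S'$ and $s'$.

\begin{lemm}\label{sigma}
Let $p,q\in X$, $n,n'\in I$ and $x\in S\cup S'$.

(1) $\sigma([p,q])=[\sigma(p),q]\,[p,\sigma(q)]$.

(2) $[n,p,x]=[p,x,n]\in I$.

(3) $[n,p]$ commutes with $[n',q]$.
\end{lemm}
{\bf Proof}\ \ (1) Let $V=\langle s,s'\rangle$. The $V$-conjugates of any element of $\Delta$ commute pairwise. Lemma \ref{sand} applies to every $g\in V$, since $ss'$, $(as)s'$ and $[ss',c]=[s,c]^{s'}[s',c]$ are products of two commuting elements of $\Delta$. It shows that each $[p^{h},q^{k}]$, where $h,k\in V$, commutes with all $V$-conjugates of $p$ and $q$. These conjugates therefore generate a group of class at most $2$. The lemma also gives $[pp^{g},qq^{g}]=1$, that is,
$$[p,q]^{g}=[p,q][p^{g},q][p,q^{g}].$$
Multiplying these equations for $g=1,s,s',ss'$ gives (1).

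(2) The equality follows from (\ref{swap}), as $n$ and $x$ commute. By (\ref{fix}) we have $\sigma([p,x])=1$. So if $n=\sigma(u)$, then part (1) gives $[p,x,n]=\sigma([p,x,u])$.

(3) Write $n=[x,s]$ with $x\in S'$, and put $m=[n',q]$, $y=[x,p]$ and $x_{1}=[p,s]$. By (\ref{J}) we have $[n,p]=[y,s][x_{1},x]$, and we show that $m$ commutes with both factors. By part (2), $[m,x]$ and $[m,x_{1}]$ are in $I$. Hence
$$[x_{1},x,m]=[m,x_{1},x][m,x,x_{1}]=1.$$
Next, $[m,y]=[n',y,q][q,y,n']$, where $[n',y]\in I$ by part (2). So $[m,y]$ commutes with $s$ by (\ref{fix}), and so does $m$. Thus $[y,s,m]=[m,y,s][m,s,y]=1$. $\Box$

{\bf Definition}. Let $a\in D$. An element $p\in X_{a}$ is {\it good} (for $a$) if $[p,q]\perp p$ for all $q\in X_{a}$. A {\it good commutator} is a good element of the form $[p_{1},p_{2}]$ with $p_{1},p_{2}\in X_{a}$.

\begin{prop}\label{good}
For every $a\in D$ with $a\neq 1$, the set $X_{a}$ contains a nontrivial good commutator.
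\end{prop}
{\bf Proof}\ \ We calculate in $\Gamma$, and write $a$ also for a preimage in $\Delta$. Let $X=X_{a}$. The symbol $\perp$ refers to images in $G$.

\underline{Case 1}. $[p,s,s']\in R$ for all $p\in X$ and all commuting $s,s'\in X$.

Let $p,q,u\in X$, with $q=[a,c]$. The element $v=[p,u,q]=[c,a,[p,u]]$ commutes with $a$ and $c$ by Lemma \ref{four}, and with $p$ by (\ref{J}). For $w\in X$ the elements $[p,u]$ and $[p,w]$ commute, and so
$$[v,[w,p]]=[q,[p,u],[p,w]]\in R.$$
Proposition \ref{orth}, with $b=p$, gives $[p,u,q]\perp[p,q]$. By symmetry $[q,u,p]\perp[p,q]$, and hence $[p,q,u]\perp[p,q]$ by (\ref{J}). So the image of every $[p,q]$ is good. One of these images is nontrivial by Lemma \ref{rad}(1).

\underline{Case 2}. There are commuting $s,s'\in X$ such that $I\not\subseteq R$.

We may choose $s,s'$ so that in addition
\begin{equation}\label{K}
[n,p,x]\in R\qquad\mbox{for all }n\in I,\ p\in X,\ x\in S.
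\end{equation}
Indeed, if (\ref{K}) fails for $n,p,x$, replace the pair $(s,s')$ by $(n,x)$. The new set $I$ contains $[p,n,x]\notin R$, and it is contained in the old one by Lemma \ref{sigma}(2). So (\ref{K}) holds for the new pair by Lemma \ref{sigma}(3).

Take $p\in X$ with $z=\sigma(p)\notin R$, and write $p=[a,c]$ and $s'=[a,d]$. We show that the image of $z$ is good. Let $u\in X$ and $n=\sigma(u)$. By Lemma \ref{sigma}(1),
$$[z,u]=v_{1}v_{2},\qquad\mbox{where }v_{1}=\sigma([p,u])\mbox{ and }v_{2}=[p,n].$$
It suffices to prove that $v_{1}\perp z$ and $v_{2}\perp z$. We use a different expression for $z$ in each case.

First, $z=[d,a,b]$ with $b=[p,s]\in S$. The element $v_{1}=[d,a,[p,u,s]]$ commutes with $a$ and $d$ by Lemma \ref{four}, and with $b$ because $v_{1}\in I$. For $w\in X$ we have $[w,b,v_{1}]=[w,v_{1},b]\in R$ by (\ref{K}). Hence $v_{1}\perp z$ by Proposition \ref{orth}.

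Second, $z=[c',a,s]$ with $c'=[c,s']$, by (\ref{swap}). Every element of the abelian group $\langle a,s',n\rangle$ is a product of two commuting elements of $\Delta$. So the conjugates of $c$ under this group commute pairwise, and therefore $v_{2}=[c,a,n]$ commutes with $c'$. It also commutes with $a$, and with $s$ by (\ref{fix}). By (\ref{K}) it centralises $S$ modulo $R$. Hence $v_{2}\perp z$ by Proposition \ref{orth}. $\Box$

From now on we calculate in $G$. We next study $Q_{z}$ when $z$ is itself a good commutator.

\begin{prop}\label{comm}
Let $z=[a,b]$ be good for $a_{0}\in D$, where $a,b\in X_{a_{0}}$. Let $N$ be the subgroup generated by the elements of $X_{z}$ that are good for $z$, and let $M=N\cap X_{z}$.

(1) Let $x\in X_{z}$ and $w\in D$. If $x^{a^{w}}$ commutes with $x^{b^{w}}$, then $x$ commutes with $[z,w]$.

(2) $N$ is an abelian normal subgroup of $C_{G}(z)$, and $[x,p,q]=[x,q,p]$ for all $x\in N$ and $p,q\in X_{z}$.

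(3) $[x,p,q]\perp[x',p,q]$ for all $x,x'\in M$ and $p,q\in X_{z}$.
\end{prop}
{\bf Proof}\ \ Put $Q=Q_{z}$ and let $C$ be the kernel of the action of $C_{G}(z)$ on $Q/Z(Q)$. Then $C$ centralises $Q'$. For $u\in D$ the element $[u,z,a_{0}]=[u,a_{0},z]$ of $Q$ centralises $Q$, because $z$ is good. So $a_{0}\in C$. If $a=[a_{0},c]$ and $b=[a_{0},d]$, then $c,d\in C_{G}(z)$ by (\ref{cent}). Hence $a,b\in C$.

(1) Put $g=x^{w}$. The hypothesis says that $\tau(g;a,b)=1$. By (\ref{swap}), the element $t=[g,z]$ is equal to $[[z,w],x]$ and so lies in $Q'$. Hence $\tau(a;b,g)=[t,a]=1$, and likewise $\tau(b;a,g)=1$. This means that $[g,a]$ and $[g,b]$ centralise $z$. By Lemma \ref{jac},
$$t=[g,a,b][g,b,a]\in C.$$
So $[t,y]\in Z(Q)$ for every $y\in X_{z}$. As $t\in X_{z}$, Lemma \ref{rad}(3) gives $[t,y]=1$. Thus $t\in Z(Q)$, and the same lemma gives $t=1$.

(2) Two good elements of $X_{z}$ commute by Lemma \ref{rad}(2), and $C_{G}(z)$ permutes the good elements. This proves the first claim. Let $p,q\in X_{z}$ and write $[p,q]=[z,w]$ with $w\in D$. This element of $Q'$ commutes with $a$ and $b$, so $a^{w}$ and $b^{w}$ centralise $z$. If $x$ is good, then $x^{a^{w}}$ and $x^{b^{w}}$ are therefore good, and they commute. By part (1), $x$ commutes with $[p,q]$. So $p$ and $q$ induce commuting automorphisms of $N$, which proves the second claim.

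(3) Write $q=[z,e]$ and put $y=[x,p]$, so that $[x,p,q]=[e,z,y]$. Let $v=[x',p,q]=[x',q,p]$. Choose preimages $\tilde z,\tilde e\in\Delta$ and $\tilde x,\tilde x',\tilde p\in X_{\tilde z}$, and put $\tilde q=[\tilde z,\tilde e]$. The preimage $[\tilde x',\tilde p,\tilde q]$ of $v$ commutes with $\tilde e$ by Lemma \ref{four}. The preimage $[\tilde x',\tilde q,\tilde p]$ commutes with $\tilde z$, and with $[\tilde x,\tilde p]$ by Lemma \ref{sand}. Hence $v\sim e$, $v\sim z$, $v\sim y$ and $v\sim zy$. Finally, $v$ and all $[u,z,y]$ with $u\in D$ lie in the abelian group $N$. The result follows from Proposition \ref{orth}. $\Box$

\begin{prop}\label{triv}
$G=1$.
\end{prop}
{\bf Proof}\ \ Suppose not. We reach a contradiction in three steps. Note that by Lemma \ref{rad}(3), a nontrivial commutator of two elements of some $X_{e}$ can be extended by further entries from $X_{e}$ to nontrivial commutators of any length.

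\underline{Step 1}. There is a good commutator $z=[a,b]\neq 1$ as in Proposition \ref{comm} with $z\perp b$.

By Proposition \ref{good} there is a good commutator $z_{0}\neq 1$, and $X_{z_{0}}$ contains in turn a good commutator $x\neq 1$. Choose $p,q,a\in X_{z_{0}}$ with $z=[x,p,q,a]\neq 1$, and put $b=[x,p,q]$. We apply Proposition \ref{comm} to $z_{0}$. By part (2),
$$z=[[x,a],p,q]\qquad\mbox{and}\qquad [z,u]=[[x,a,u],p,q]\quad\mbox{for }u\in X_{z_{0}}.$$
By part (3), $z\perp b$ and $[z,u]\perp z$. So $z$ is good for $z_{0}$.

We now apply Proposition \ref{comm} to this element $z$, with $M$ as defined there. For $w\in D$ we write $\hat w=[z,w]$.

\underline{Step 2}. If $x\in M$, $w\in D$ and $w_{1},w_{2}\in X_{w}$, then $[x,\hat w_{1},\hat w_{2},\hat w]=1$.

Put $f=b^{w}$ and $y=[x,\hat w_{1},\hat w_{2}]$. Since $z\perp b$ and $w,w_{i}w\in D$, the element $f$ commutes with $z$ and with $z^{w_{i}}$. So $y^{f}=[x^{f},\hat w_{1},\hat w_{2}]$ with $x^{f}\in M$, and $y^{f}\perp y$ by Proposition \ref{comm}(3). In particular $y^{b^{w}}$ commutes with $y^{a^{w}}$. The claim follows from Proposition \ref{comm}(1).

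\underline{Step 3}. The contradiction.

By Proposition \ref{good}, $M$ contains a nontrivial commutator of two elements of $X_{z}$. We can therefore choose $p,q\in X_{z}$ and $w\in D$ such that $\hat w$ does not centralise
$$L=\{[x,p,q]:x\in M\}.$$
By Proposition \ref{comm}, the set $L$ is closed under commutation with elements of $X_{z}$, and $x\perp x'$ for all $x,x'\in L$.

There is an element $x\in L$ such that
\begin{equation}\label{last}
t=[x,\hat w]\neq 1\qquad\mbox{and}\qquad [t,\hat w_{1}]=1\mbox{ for all }w_{1}\in X_{w}.
\end{equation}
To see this, start with any $x\in L$ that does not commute with $\hat w$. If the second condition fails for some $w_{1}$, replace $x$ by $[x,\hat w_{1}]$ and use Step 2 and Proposition \ref{comm}(2).

We have $t\perp x$, as both are in $L$. We show that also $t\perp\hat w$. Let $u\in D$ and $y=[u,t]$. By (\ref{swap}) and Proposition \ref{comm}(2),
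$$[y,z]=[\hat u,t]=[x,\hat u,\hat w]=[w,z,[x,\hat u]],$$
and this commutes with $w$ by Lemma \ref{four}. The same lemma, applied in $\Gamma$, shows that $t=[w,z,x]$ and $w$ have commuting preimages. So $t\sim w$, and $[y,w]=[w_{1},t]$ with $w_{1}=[u,w]\in X_{w}$. Now (\ref{last}) gives
$$[y,w,z]=[w_{1},t,z]=[w_{1},z,t]=1.$$
Hence $[y^{w},z]=[[y,w]y,z]=[y,z]$. Conjugating by $w$, we obtain $[y,z^{w}]=[y,z]$. So $y$ commutes with $zz^{w}=\hat w$.

Thus $t\perp\hat w$, and Lemma \ref{rad}(2) gives $t=[x,\hat w]=1$. This contradicts (\ref{last}). $\Box$

{\bf Proof of Theorem \ref{T1}}\ \ Let $\Gamma$ be generated by finitely many elements of a semistrong sandwich set. The intersection $\Delta$ of this set with $\Gamma$ is again semistrong, and its elements are left $3$-Engel in $\Gamma$.

Suppose that $\Gamma$ is infinite. Being finitely generated, it has an infinite quotient $G$ all of whose proper quotients are finite. By Proposition \ref{triv} we have $HP(G)\neq 1$. So $HP(G)$ has finite index, and is therefore finitely generated and nilpotent. Then $G$ satisfies the maximal condition on subgroups, and it is nilpotent by Baer's theorem. But a nilpotent group generated by finitely many involutions is a finite $2$-group, a contradiction.

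Hence $\Gamma$ is finite, and by Baer's theorem again it is a $2$-group. $\Box$

Theorem \ref{T2} follows from Theorem \ref{T1} and Proposition \ref{closure}, applied to the group $\langle a\rangle^{G}$.

{\bf Remark}. A Cartesian product of semistrong sandwich sets is semistrong. It therefore follows from Theorem \ref{T1} that the order of a group generated by $r$ elements of a semistrong sandwich set is bounded in terms of $r$ alone. In particular this applies to any $r$ involutions that invert only elements of order dividing $4$.

\end{document}
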